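# Susceptibility of the one-dimensional, dimerized Hubbard model: rigorous strong-coupling limits and fourth-order corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quarter-filled, dimerized Hubbard chain has the magnetic response of a Heisenberg chain in two regimes: large repulsion at any nonzero dimerization, and strong dimerization at any repulsion. The error bounds are uniform in the length of the chain. They cover the zero temperature magnetization curve, and the zero-field susceptibility from the Curie regime down to temperatures much smaller than the exchange. The key step is a two-sided bound, valid for all parameters, that relates the susceptibility to the spin fluctuations of blocks of electrons. We also obtain the exchange integrals to fourth order in the interdimer hopping, in closed form for every $U$. Within Luttinger liquid theory, they give the first correction to the zero temperature susceptibility.

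---

The magnetism of a one-dimensional Mott insulator is usually discussed in terms of a Heisenberg chain. To extract microscopic parameters from a measured susceptibility, one must know which exchange belongs to a given electronic model, and how far the spin chain can be trusted. For the Bechgaard salts, a standard model is

$$H=-\sum_{x,\sigma}t_x\,(c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm h.c.})+UD,\qquad D=\sum_x d_x,\quad d_x=n_{x\uparrow}n_{x\downarrow}.\tag{1}$$

We take $N$ electrons on an open chain of $2N$ sites, with: i) $t_x=t_1=1$ inside the dimers ($x$ odd); ii) $t_x=t_2=s$ between them, $0<s<1$; iii) $U>0$. Let $M=N_\uparrow-N_\downarrow$ and $\beta=1/T$, and let $F(T,h)$ be the free energy of $H-hM$. The susceptibility per site is $\chi=\beta\langle M^2\rangle/2N$ at $h=0$. A subscript $J$ denotes the same quantities, with the same normalization, for the chain of $N$ spins

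$$H_J=-J\sum_jP_j,\qquad P_j=\tfrac14-{\bf S}_j\cdot{\bf S}_{j+1}.$$

Without dimerization, the Bethe ansatz gives $\chi$ at all temperatures [1]. For the dimerized model, Mila and Penc [2] obtained $\chi(0)$ from the spin velocity of clusters of up to 16 sites, through the Luttinger liquid relation $\chi=2/\pi u_\sigma$. They obtained $\chi(T)$ by Monte Carlo for two sets of parameters. They also gave a large-$U$ exchange integral, based on the factorized wave function [3], without an error estimate. At strong dimerization, the model is commonly replaced by a half-filled Hubbard chain [4,5].

On the rigorous side, the ground-state energy of the dilute continuum gas has been related to the Heisenberg chain [6]. The closest result is that of Miyao [7], who compared the Hubbard and Heisenberg models uniformly in the volume. It is restricted to half-filling, and its magnetic part concerns the staggered magnetization in a nonzero field. Two further difficulties arise here. At quarter-filling the electrons move even when $U=\infty$. Besides, a bound on the free energy does not control its second derivative at $h=0$.

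In the present paper, we overcome both difficulties in the following regimes.

(a) $s$ is fixed and $\epsilon=1/U$ is small. With $K(s)$ the complete elliptic integral of the first kind of modulus $s$, we set

$$J=\frac1U\Big[1+s^2-\frac4{\pi^2}(1-s^2)^2K^2(s)\Big],\qquad e_0=-\int_{-\pi}^{\pi}\frac{dk}{2\pi}|1+se^{ik}|.\tag{2}$$

(b) $U$ is fixed and $\epsilon=s$ is small. We set

$$J=s^2\Big[\frac2U+\frac1{2(U+2)}\Big],\qquad e_0=-1-\frac{s^2}4.\tag{3}$$

The exchange (2) is at least $2s^2/U$, because $K(s)\le\frac\pi2(1-s^2)^{-1/2}$. We write $\omega=\epsilon\ln(1/\epsilon)$. Positive constants $C,c$ depend only on the parameter that is held fixed.

**Theorem.** *In either regime, for small $\epsilon$ and all $N\ge N_0(\epsilon)$,*

$$|F-Ne_0-F_J|\le CNJ\omega\qquad\text{for all }h\text{ and }0\le T\le J\epsilon^{-1/2},\tag{4}$$

$$T\,|\chi(T)-\chi_J(T)|\le C\epsilon^{1/3}\ln^2(1/\epsilon)\qquad\text{for }\frac{9J}{\ln(1/\epsilon)}\le T\le J\epsilon^{-1/2}.\tag{5}$$

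As $\epsilon\to0$, the range of $T/J$ in Eq. (5) fills $(0,\infty)$, so the whole Heisenberg curve [8] is recovered.

At $T=0$, concavity in $h$ and Eq. (4) place the magnetization per site $m(h)$ between $m_J(h\pm J\sqrt\omega)\pm C\sqrt\omega$. The infinite Heisenberg chain has $m_J(h)/h\to2/\pi^2J$ as $h\to0$ [9]. Therefore, in the thermodynamic limit,

$$\frac{m(h)}h=\frac2{\pi^2J}\,[1+o(1)]\qquad\text{for }J\sqrt\omega\ll h\ll J.\tag{6}$$

We first prove Eq. (4), then calculate the next order at zero temperature, and finally prove Eq. (5).

Number the electrons from left to right, as in Ref. [3]. A charge configuration is a sequence ${\bf x}=(x_1\le\dots\le x_N)$ with at most two electrons per site. Let $\Pi_{\bf x}$ be the product of the singlet projectors $P_j$ for which $x_j=x_{j+1}$. For spin wave functions $\xi=\Pi_{\bf x}\xi$, the map

$$|{\bf x}\rangle\otimes\xi\mapsto2^{-D({\bf x})/2}\sum_{\sigma}\xi(\sigma)\,c^\dagger_{x_1\sigma_1}\cdots c^\dagger_{x_N\sigma_N}|0\rangle$$

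is unitary. A hop across a bond of amplitude $t$ has the matrix element

$$-t\,2^{n/2}\,\Pi_{{\bf x}'}\Pi_{\bf x},\tag{7}$$

where $n$ is the number of doubly occupied sites created plus the number destroyed. The physical space is thus a subspace of ${\cal K}\otimes(\mathbb C^2)^{\otimes N}$, where ${\cal K}$ describes the charges.

We shall construct an operator ${\cal N}\ge0$ on ${\cal K}$ that counts charge defects and obeys $\ln{\rm Tr}\,e^{-\tau{\cal N}}\le8Ne^{-\tau}$. We shall then show that, with $\gamma=cJ/\epsilon$,

$$H\ge Ne_0+H_J+\gamma{\cal N}-CNJ\omega\quad\text{on the physical space},\tag{8}$$

$$F\le Ne_0+F_J+CNJ\omega.\tag{9}$$

These two bounds imply Eq. (4). Let $\rho_s$ and $\rho_c$ be the spin and charge marginals of the Gibbs state, and let $\rho_J$ be the Gibbs state of $H_J-hM$. Subadditivity of the entropy and Eq. (8) give

$$F\ge Ne_0+F_J+TS(\rho_s\|\rho_J)+\tfrac\gamma2\langle{\cal N}\rangle+\big[\tfrac\gamma2\langle{\cal N}\rangle-TS(\rho_c)\big]-CNJ\omega,$$

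where $S(\cdot\|\cdot)$ is the relative entropy. The bracket is at least $-8NTe^{-\gamma/2T}$, which is negligible for $T\le J\epsilon^{-1/2}$. Comparing with Eq. (9), we get Eq. (4), and also

$$S(\rho_s\|\rho_J)\le CN\beta J\omega,\qquad\langle{\cal N}\rangle\le CN\epsilon\omega.\tag{10}$$

Let us prove Eq. (8) in regime (a). We describe the charges by the set of doubly occupied sites and by spinless fermions $f_x$ on the singly occupied ones. We enlarge ${\cal K}$ by letting the two overlap, keeping $N_f+2D=N$. Hops from a singly occupied to an empty site are then the physical matrix elements of $H_f=-\sum t_x(f_x^\dagger f_{x+1}+{\rm h.c.})$. Hops from a doubly to a singly occupied site form an operator bounded below by $-2D$. The remaining hops are $\sum(A_x+A_x^\dagger)$, where $A_x=d_xA_x$ moves an electron from a singly occupied neighbour onto the singly occupied site $x$.

Completing the square gives $(U-4)d_x+A_x+A_x^\dagger\ge-A_x^\dagger A_x/(U-4)$. By Eq. (7), $A_x^\dagger A_x$ has the physical matrix elements of $2X_x$, where

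$$X_x=B_x^\dagger P_{\nu_x+1}B_x,\qquad B_x=f_x(t_{x-1}f_{x-1}-t_xf_{x+1}),$$

and $\nu_x$ counts the electrons to the left of $x$. Hence

$$H\ge H_f+2D-\frac2{U-4}\sum_xX_x.\tag{11}$$

Next we rotate the Fermi sea into a product state, in the spirit of quasi-adiabatic continuation [10]. Write $1+se^{-ik}=\varepsilon_ke^{i\theta_k}$. Let ${\cal E}$ and $\Theta$ be the $N\times N$ Toeplitz matrices with symbols $\varepsilon_k$ and $\theta_k$, so that ${\cal E}\ge1-s$ and $|\Theta_{ij}|\le s^{|i-j|}$. Put

$${\cal U}=e^{iQ},\qquad Q=\sum_{ij}\Theta_{ij}f^\dagger_{2i-1}f_{2j-1},\qquad g_{i\pm}=(f_{2i-1}\pm f_{2i})/\sqrt2.$$

The power series of $e^{iu\Theta}$, $|u|\le1$, is a sum over paths. Paths from a given dimer whose length exceeds $r$ have total absolute weight at most $Ce^{-cr}$.

On the infinite chain, ${\cal U}$ removes the phase $\theta_k$ from $H_f$ exactly. On the finite chain only the paths that cross an end are missing. So, up to an operator of norm $C$,

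$${\cal U}^\dagger H_f\,{\cal U}=Ne_0+\sum_{ij}{\cal E}_{ij}\,(g_{j+}g_{i+}^\dagger+g_{i-}^\dagger g_{j-}).\tag{12}$$

Define ${\cal N}_0=D+\sum_i(g_{i+}g^\dagger_{i+}+g^\dagger_{i-}g_{i-})$ and ${\cal N}={\cal U}{\cal N}_0{\cal U}^\dagger$. Then ${\rm Tr}\,e^{-\tau{\cal N}}\le(1+e^{-\tau})^{4N}$, and

$$H_f+2D\ge Ne_0+(1-s){\cal N}-C.\tag{13}$$

Let $x$ belong to dimer $i$, and let $\Lambda$ be the window of dimers $i-r,\dots,i+r$. Define ${\cal U}_\Lambda$ by restricting $\Theta$ to $\Lambda$, and put $\tilde X_x={\cal U}_\Lambda^\dagger X_x{\cal U}_\Lambda$. Although $X_x$ is not local,

$$\|{\cal U}^\dagger X_x{\cal U}-\tilde X_x\|\le Ce^{-cr}.\tag{14}$$

To see this, split $Q=Q'+Q''$, where $Q'$ collects the terms with both sites $<x-1$ or both sites $>x+1$. Since $Q'$ commutes with $X_x$, we may replace ${\cal U}$ by $e^{-iQ'}e^{iQ}$. This is the ordered exponential of $ie^{-iuQ'}Q''e^{iuQ'}$, $0\le u\le1$. The coefficients of this quadratic generator are sums over paths that touch or straddle the sites $x,x\pm1$. Passing to ${\cal U}_\Lambda$ removes the paths that leave $\Lambda$, and these have total weight $O(e^{-cr})$.

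Call a dimer *good* if it contains exactly one electron, in the bonding orbital. Let $\pi_i$ project on the states in which every dimer of $\Lambda$ is good, and let $\nu_\Lambda$ count the electrons to the left of $\Lambda$. Then

$$\pi_i\tilde X_x\pi_i=\pi_i\sum_nw_{x,n}P_{\nu_\Lambda+n+1}.\tag{15}$$

Here $w_{x,n}\ge0$ is the squared norm of the part of $B_x{\cal U}_\Lambda|\text{all good}\rangle$ with $n$ fermions of $\Lambda$ to the left of $x$. It depends on $x$ only through its parity. By Eq. (14) with $P$ replaced by 1, $\sum_nw_{x,n}$ is within $Ce^{-cr}$ of the average of $B_x^\dagger B_x$ in the filled lower band. Wick's theorem gives for that average

$$\frac{1+s^2}4-\Big[\frac{1-s^2}2\int_{-\pi}^\pi\frac{dk}{2\pi\varepsilon_k}\Big]^2=\frac{UJ}4.$$

All the $\pi_i$ and $\nu_\Lambda$ commute. Different good windows have different values of $\nu_\Lambda$, since the first dimer of a good window contains an electron. For each $n$ we therefore have $\sum_i\pi_iP_{\nu_\Lambda+n+1}\le\sum_jP_j$, however the defects shift the labels.

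Moreover $\sum_i(1-\pi_i)\le(2r+1){\cal N}_0$. For $0<\delta\le1$, the Schwarz inequality gives $\tilde X_x\le\pi_i\tilde X_x\pi_i+C\delta+C(1-\pi_i)/\delta$. Bounding the $O(r)$ terms near the ends by their norms, we obtain

$$\frac2{U-4}\sum_xX_x\le J\sum_jP_j+\frac CU\Big[N\Big(\delta+e^{-cr}+\frac1U\Big)+r+\frac r\delta{\cal N}\Big].$$

Take $r$ to be a large multiple of $\ln U$, and $\delta$ a large multiple of $r/U$. The coefficient of ${\cal N}$ is then below $(1-s)/2$, and Eqs. (11) and (13) give Eq. (8).

In regime (b), let $U_{\rm eff}=2+U/2-\sqrt{4+U^2/4}$ and $\Delta=U_{\rm eff}/2$. Let $H_i$ be the Hamiltonian of the isolated dimer $i$, plus $n_i+\Delta(1-n_i)$. It vanishes on good states. Its lowest other eigenvalues, for $n_i=0,\dots,4$, are $\Delta$, $2$, $\Delta$, $U+2-2\Delta$ and $2U+4-3\Delta$. Thus $H_i\ge\Delta q_i$, where $1-q_i$ projects on the good states. We take ${\cal N}=\sum q_i$, for which ${\rm Tr}\,e^{-\tau{\cal N}}\le(1+8e^{-\tau})^N$.

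We have $H=-N+\sum H_i+\sum V_i$, where $V_i$ is the hopping between dimers $i$ and $i+1$. Let $\pi_i$ now require dimers $i-1,\dots,i+2$ to be good (as far as they exist), and put $A_i=V_i\pi_i$. Then

$$V_i=A_i+A_i^\dagger+(1-\pi_i)V_i(1-\pi_i),$$

and the last terms add up to at least $-Cs{\cal N}$.

Let $\Gamma_i$ project on the states in which dimers $i,i+1$ have charges $(0,2)$ or $(2,0)$ and their two neighbours are good. Then $A_i=\Gamma_iA_i$. Also $\Gamma_i\Gamma_{i+1}=0$, so $\sum H_i\ge\sum\Gamma_i(H_i+H_{i+1})$. Let $G_i$ be the inverse of $H_i+H_{i+1}$ on the range of $\Gamma_i$. Completing the square with a fraction $1-\delta$ of the dimer energies, we get

$$H\ge-N-\frac1{1-\delta}\sum_iA_i^\dagger G_iA_i+(\delta\Delta-Cs){\cal N}.\tag{16}$$

To evaluate the sum, call the sites of a dimer 1 and 2, measure energies from $-1$ per electron, and write $y_n=1/(U+n)$. The two-electron triplet has energy 2. The singlets $|11\rangle,|12\rangle,|22\rangle$ have diagonal energies $U+2,\,2,\,U+2$, and consecutive ones are coupled by $-\sqrt2$. Let $G$ be the inverse of this Hamiltonian, and $P$ the singlet projector of the pair. Adding an electron on site 1 of a good dimer produces $\phi=2^{-1/2}|12\rangle+P|11\rangle$, and

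$$G\phi=2^{-1/2}(\tfrac12+2y_0P)|12\rangle+(y_0+\tfrac12y_2)P|11\rangle+(y_0-\tfrac12y_2)P|22\rangle,$$

$$\mu_1\equiv\phi^\dagger G\phi=\tfrac14+(2y_0+\tfrac12y_2)P.\tag{17}$$

Each of the two hopping directions carries a factor $s^2/2$. So $A_i^\dagger G_iA_i=\pi_i(s^2/4+JP_j)$, where $j$ labels the electron in dimer $i$. These labels are again distinct. Taking $\delta$ to be a large multiple of $s$ in Eq. (16) gives Eq. (8).

A Schrieffer-Wolff trial state proves Eq. (9) in both regimes; local transformations of this kind are also used in Ref. [7]. Write $H=H_d+V_{\rm od}+V'$, with $V_{\rm od}=\sum(A+A^\dagger)$. In regime (a) take $H_d=UD$ and $G=1/U$. In regime (b) take $H_d=\sum H_i-N$ and $G=G_i$. The generator $\Sigma=\sum(GA-{\rm h.c.})$ is a sum of finite-range terms of order $\epsilon$. It commutes with $M$ and satisfies $[\Sigma,H_d]=-V_{\rm od}$. Taylor's formula gives, in operator norm,

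$$e^\Sigma He^{-\Sigma}=H_d+V'+[\Sigma,V']+\tfrac12[\Sigma,V_{\rm od}]+O(NJ\epsilon).$$

We average this in $|\Omega\rangle\langle\Omega|\otimes\rho_J$, where $\Omega$ is the all-good state, multiplied by ${\cal U}$ in regime (a). The term $[\Sigma,V']$ drops out: in (a) it changes $D$, and in (b) $V'$ annihilates the state. The last commutator contributes $-\sum\langle A^\dagger GA\rangle$. By Eqs. (12), (14), (15) and (17), the energy is $Ne_0+\langle H_J\rangle_J+O(NJ\omega)$. The entropy and magnetization are those of $\rho_J$. This proves Eq. (9), and with it Eqs. (4) and (10).

In regime (b), degenerate perturbation theory gives the next order for every $U$. This calculation is not used in the proof of the theorem. Let $V=\sum V_i$, let $G$ be the inverse excitation energy, and let $\Phi=VGV$ act on all-good states. The fourth-order spin Hamiltonian is

$$H^{(4)}=-\Phi^\dagger G\Phi+\tfrac12\{VGV,VG^2V\}.$$

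Besides $\mu_1$, we need $\mu_n=\phi^\dagger G^n\phi$ and $g=\phi^\dagger(G^{-1}+2)^{-1}\phi$:

$$\mu_2=\tfrac18+(4y_0^2+y_0+\tfrac12y_2^2)P,\qquad g=\tfrac18+(\tfrac98y_3+\tfrac12y_4)P,$$

$$\mu_3=\tfrac1{16}+(8y_0^3+3y_0^2+\tfrac58y_0+\tfrac12y_2^3)P.$$

Let $|\pm\rangle$ be the bonding and antibonding orbitals. Removing an electron from site 1 of $G\phi$ leaves $\mu_1|+\rangle+(\frac12y_2P-\frac14)|-\rangle$. Removing one from site 2 leaves $\alpha|+\rangle+\zeta|-\rangle$, where

$$\alpha=\tfrac14+(2y_0-\tfrac12y_2)P,\qquad\zeta=\tfrac14+\tfrac12y_2P.$$

Below, $P=P_j$, and a prime replaces $P_j$ by $P_{j+1}$. Disjoint bonds cancel between the two terms of $H^{(4)}$. In units of $s^4$, and for each $j$, three kinds of intermediate states remain in $\Phi^\dagger G\Phi$.

i) States with one electron per dimer, one or two of them antibonding, give

$$\tfrac18(2y_0+y_2)^2(P-P')^2+\tfrac14(\tfrac12y_2P-\tfrac14)^2.$$

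ii) States with charges $(0,1,2)$ have the amplitude $2^{-1/2}[\,|+\rangle(\phi'\alpha+\frac12G\phi')+|-\rangle(\phi'\zeta+\frac12G\phi')\,]$. They give

$$\tfrac12\Big[\alpha\mu_1'\alpha+\tfrac12\{\alpha,\mu_2'\}+\tfrac14\mu_3'+\tfrac14y_2^2Pg'P+\tfrac14\{\zeta,\mu_1'\}+\tfrac18\mu_2'-\tfrac1{16}\mu_1'\Big].$$

The charges $(2,1,0)$ give the same expression with $P\leftrightarrow P'$.

iii) The two levels with charges $(0,3,0)$, of energies $U+2$ and $U+4$, give

$$\tfrac1{32}y_2(1+4y_0+y_2)^2\big(P+P'+2\{P,P'\}\big)+\tfrac1{32}y_4(1+y_2)^2\big(P+P'-2\{P,P'\}\big).$$

The second term of $H^{(4)}$ subtracts $\mu_1\mu_2+\frac12\{\mu_1,\mu_2'\}+\frac12\{\mu_1',\mu_2\}$ from their sum. Using $PP'P=P/4$, we find in the bulk

$$H^{(4)}=-s^4\sum_j\Big(\tfrac1{64}+a_1P_j+a_2\{P_j,P_{j+1}\}\Big),$$

$$\begin{aligned}a_1&=-4y_0^3-\tfrac32y_0^2+\tfrac14y_0-\tfrac1{32}y_2^3+\tfrac{99}{128}y_2^2-\tfrac{11}{16}y_2+\tfrac9{128}y_3+\tfrac3{128}y_4,\\ a_2&=-4y_0^3-\tfrac32y_0^2+\tfrac14y_0-\tfrac5{16}y_2^3-\tfrac1{32}y_2^2-\tfrac{15}{64}y_2-\tfrac1{64}y_4.\end{aligned}\tag{18}$$

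Since $2\{P,P'\}=P+P'+{\bf S}_j\cdot{\bf S}_{j+2}-\frac14$, the first and second neighbour exchanges are $J_1=J+s^4(a_1+a_2)$ and $J_2=-s^4a_2/2$, with $J$ given by Eq. (3).

To get $\chi(0)$ we assume, like Ref. [2], that the spin sector is a Luttinger liquid, and we expand its velocity to first order in $J_2$. The coefficient can be read off the half-filled Hubbard chain [11]. That model has $J_1=4t^2/U-16t^4/U^3$, $J_2=4t^4/U^3$, and the exact velocity

$$2t\,\frac{I_1(2\pi t/U)}{I_0(2\pi t/U)}=\frac\pi2\Big[J_1-\Big(\frac{\pi^2}2-4\Big)J_2\Big]+O(t^6/U^5).$$

Our spins are two sites apart, so $\chi=2/\pi u_\sigma$ becomes

$$\frac2{\pi^2\chi(0)}=s^2\Big[\frac2U+\frac1{2(U+2)}\Big]+s^4\Big[a_1+\Big(\frac{\pi^2}4-1\Big)a_2\Big]+O(s^6).\tag{19}$$

These formulas can be checked in three ways. First, the constant $-s^4/64$ is the fourth-order energy of the filled, fully polarized band. Second, for large $U$, Eq. (18) gives $a_1\simeq-11/(32U)$ and $a_2=O(U^{-2})$. This agrees with the independently derived Eq. (2), whose expansion is $UJ=\frac52s^2-\frac{11}{32}s^4+\dots$ Third, for small $U$, both coefficients equal $-\frac12U_{\rm eff}^{-3}+O(1/U)$, as they must for a half-filled chain with hopping $s/2$ and repulsion $U_{\rm eff}$.

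By Landen's transformation, Eq. (2) is twice the $J_{\rm eff}$ of Ref. [2], provided the factor $t_1^2-t_2^2$ in Eq. (5) of the arXiv version is read as $(t_1-t_2)^2$. As printed, that expression is negative for small $t_2$.

We now turn to the temperature dependence. The idea is to express $\chi$ as a density of loops, and to bracket this density by local observables. Path expansions were used by Aizenman and Lieb [12] to bound the magnetization of electron chains, and the loops are those of Aizenman and Nachtergaele [13]. Up to Eq. (22), the argument holds for all $U$, $s$ and $T>0$.

Expand the partition function in the hopping. By Eq. (7), each charge history has a positive weight, multiplied by the spin trace of a time-ordered product of projectors. There is one $P_j$ for each time interval during which $x_j=x_{j+1}$. An interval that contains time 0 is cut there and counted twice.

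Draw a vertical line for each label. Represent each $P_j$ by a *bar*, that is, two U-turns joining lines $j$ and $j+1$. After rotating every other spin by $\pi$ about the $z$ axis, all nonzero matrix elements of $2P_j$ equal 1. The trace therefore factorizes over disjoint loops on a cylinder. Each loop has two orientations, and the spin is up where the loop goes up. A contractible loop has weight 2, and a loop that winds in time has weight $2\cosh\beta h$. If $W$ is the number of winding loops and $\mathbb E$ is the average at $h=0$, then

$$e^{-\beta[F(h)-F(0)]}=\mathbb E\,(\cosh\beta h)^W,\qquad\langle M^2\rangle=\mathbb E\,W.\tag{20}$$

Let $R$ be the number of bars, and let $H_+$ be the part of the hopping in which an electron lands on an occupied site. The mean number of such hops is $\beta|\langle H_+\rangle|$. Hence

$$\mathbb E\,R\le\beta|\langle H_+\rangle|+2\langle D\rangle.\tag{21}$$

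Cut the chain of labels at every $\ell$-th bond, and let $R_c$ count the bars on the cuts. We choose the offset so that $\mathbb E R_c\le\mathbb E R/\ell$. Let $M_a=\sum_{j\in a}2S_j^z$ be the magnetization of block $a$, and put $Y=\sum_aM_a^2$.

Along the line of time 0, the crossings of any one loop alternate in direction. A loop thus contributes $\pm1$ to $M_a$ if it meets the block an odd number of times, and 0 otherwise. The orientations are independent, so the mean of $Y$ for given loops is the number of such odd meetings.

A loop that crosses no cut contributes 1 to this number if it winds, and 0 if not. A loop that crosses $k\ge1$ cuts contributes at most $k+1\le2k$, and at least 1 if it winds. Each bar provides two crossings, and a loop needs two crossings of every cut that it meets. So the values of $k$ add up to at most $R_c$, and

$$\langle Y\rangle-\frac2\ell\Big(\beta|\langle H_+\rangle|+2\langle D\rangle\Big)\le2NT\chi\le\langle Y\rangle.\tag{22}$$

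Because the blocks are made of electrons rather than sites, the width of this bracket is set by the exchange and not by the kinetic energy. In regime (a), the Schwarz inequality gives $|\langle H_+\rangle|\le C\sqrt{N\langle D\rangle}$. In regime (b), such a hop ends on a dimer with at least two electrons, and an intradimer hop also starts on one. This gives $|\langle H_+\rangle|\le C\langle{\cal N}\rangle+Cs\sqrt{N\langle{\cal N}\rangle}$. Since $D\le2{\cal N}$, Eq. (10) shows that in both regimes

$$\beta|\langle H_+\rangle|+2\langle D\rangle\le CN(1+\beta J)\ln(1/\epsilon).\tag{23}$$

We also need two estimates for the Heisenberg chain. Its bars form Poisson processes of rate $J/2$, reweighted by the loops. With $n_c$ the number of cuts and $0\le\lambda\le1/5$,

$$\ln\mathbb E_Je^{\pm\lambda W}\le\pm\lambda\,\mathbb E_JW+\tfrac12N\lambda^2e^{3\beta J},\qquad\ln\mathbb E_Je^{\lambda R_c}\le(e^\lambda-1)\beta Jn_c.\tag{24}$$

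The second holds because $e^{\lambda R_c}$ replaces $J$ by $Je^\lambda$ on the cuts, and $\|P_j\|=1$.

For the first, it suffices to bound the variance of $W$ when winding loops have weight $z=2e^{\lambda'}$, $|\lambda'|\le1/5$. Adding a bar splits a loop or merges two. It multiplies the loop weight by $2^{\pm1}$ or $(z^2/2)^{\pm1}$, hence by at most 3. Given all other bonds, a bond is therefore empty with probability at least $e^{-3\beta J/2}$.

Write $W=\sum_jv_j$, where $v_j=1$ if $j$ is the leftmost point at time 0 of a winding loop, and $v_j=0$ otherwise. Take two independent copies, as in disagreement percolation [14], so that ${\rm Cov}(v_i,v_j)=\frac12\mathbb E(v_i-v_i')(v_j-v_j')$. Suppose some bond between $i$ and $j$ is empty in both copies. Exchanging the copies to the right of the first such bond preserves the weight and reverses the sign of the product. Hence

$$|{\rm Cov}(v_i,v_j)|\le\tfrac12(1-e^{-3\beta J})^{|i-j|}.$$

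Summing gives ${\rm Var}\,W\le Ne^{3\beta J}$, which proves Eq. (24).

An upper bound on $\chi$ follows at once. Choose $h$ with $\cosh\beta h=e^\lambda$. Jensen's inequality and Eqs. (20), (4) and (24) give

$$\mathbb EW-\mathbb E_JW\le CN\big(\lambda e^{3\beta J}+\beta J\omega/\lambda\big).\tag{25}$$

For the lower bound we estimate $\langle e^{-\lambda Y}\rangle_J$. Let $W_a\le\ell$ count the winding loops that stay within block $a$, so that $\sum W_a\ge W-R_c$. Fix the loops, and the orientations of all loops not counted in the $W_a$. The $M_a$ are then independent, and each is a constant plus $W_a$ random signs.

Write $e^{-\lambda M_a^2}$ as the average of $e^{i\vartheta M_a}$ over a centred Gaussian $\vartheta$ of variance $2\lambda$. Since

$$|\cos\vartheta|^{W_a}\le1-\tfrac12W_a\vartheta^2+\tfrac13\ell^2\vartheta^4,$$

the conditional mean of $e^{-\lambda M_a^2}$ is at most $\exp(-\lambda W_a+4\lambda^2\ell^2)$. We multiply over the blocks, separate $W$ from $R_c$ by the Schwarz inequality, and use Eq. (24). For $\lambda\le1/10$,

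$$\ln\langle e^{-\lambda Y}\rangle_J\le-\lambda\,\mathbb E_JW+CN\big(\lambda^2\ell+\lambda^2e^{3\beta J}+\lambda\beta J/\ell\big).$$

The Gibbs variational principle and the Golden-Thompson inequality give

$$-\lambda\langle Y\rangle\le S(\rho_s\|\rho_J)+\ln\langle e^{-\lambda Y}\rangle_J.$$

With Eqs. (10), (22) and (23), we obtain

$$\mathbb E_JW-\mathbb EW\le CN\Big[\lambda\ell+\lambda e^{3\beta J}+\frac{\beta J\omega}\lambda+\frac{(1+\beta J)\ln(1/\epsilon)}\ell\Big].\tag{26}$$

Take $\lambda=\epsilon^{2/3}$ and $\ell=\lceil\epsilon^{-1/3}\rceil$. For $\beta J\le\frac19\ln(1/\epsilon)$, the right-hand sides of Eqs. (25) and (26) are at most $CN\epsilon^{1/3}\ln^2(1/\epsilon)$. This proves Eq. (5) and completes the proof of the theorem.

These results bear on the analysis of the Bechgaard salts. The effective half-filled model gives the exchange $s^2/U_{\rm eff}$, which has been compared with spin resonance data [5]. Equation (3) shows that this value is correct only for small $U$, even as $s\to0$. At $U=7t_1$, the value used in Ref. [5], it gives $0.68\,s^2$ instead of $0.34\,s^2$. The half-filled model omits the virtual triplet states of a dimer, which cancel the singlet contribution as $U\to\infty$.

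The theorem is asymptotic, and we have not evaluated its constants. It does not certify numerical values at intermediate coupling, where only Eq. (22) applies. Nor does it control the limit $T,h\to0$ at fixed $\epsilon$. Equation (19) concerns that limit, and rests on the Luttinger liquid assumption.

In conclusion, the magnetization curve and the zero-field susceptibility of the quarter-filled, dimerized Hubbard chain are given by a Heisenberg chain with the exchange (2) or (3), with errors that are controlled in the thermodynamic limit. The proof uses neither a factorized wave function nor an extrapolation in size. At strong dimerization, Eqs. (18) and (19) give the next correction for every value of the repulsion.
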